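# Optimal self-normalized Cramér-type moderate deviations for the Euler–Maruyama scheme

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $W_\eta$ be the self-normalized average of a test function over $\lfloor\eta^{-2}\rfloor$ steps of the Euler–Maruyama scheme with step size $\eta$. Lu, Tan and Xu showed that $\mathbb P(W_\eta\ge x)\sim1-\Phi(x)$ for $x=o(\eta^{-1/6})$. Fan, Hu and Xu extended this to $x=o(\eta^{-1/4})$. Under the same assumptions, we prove that the relative error is $O((1+x)\sqrt\eta)$ for $0\le x\le c\eta^{-1/2}$. This gives the range $x=o(\eta^{-1/2})$ and a Berry–Esseen bound of order $\sqrt\eta$ with no logarithm. We also identify the leading error term on the whole interval $[0,c\eta^{-1/2}]$. It shows that neither the range nor the rate can be improved.

## 1. Introduction

### 1.1 Setting

Consider a diffusion on $\mathbb R^d$ and its Euler–Maruyama scheme,
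$$
dX_t=g(X_t)\,dt+\sigma\,dB_t,\qquad \theta_{k+1}=\theta_k+\eta g(\theta_k)+\sqrt\eta\,\sigma\xi_{k+1}.
$$
The $\xi_k$ are i.i.d. standard normal vectors, independent of $\theta_0$. Throughout, we make the assumptions of [1].

**Assumption (A).** The matrix $\sigma$ is invertible. The drift $g$ is twice differentiable with bounded second derivatives, and for some $L,c_1>0$ and $c_2\ge0$,
$$
|g(y)-g(y')|\le L|y-y'|,\qquad \langle g(y)-g(y'),y-y'\rangle\le-c_1|y-y'|^2+c_2 .
$$
The test function $h\in C^2(\mathbb R^d)$ is nonconstant, and $h,\nabla h,\nabla^2h$ are bounded.

Let $\mathcal A$ be the generator of $X$. Let $\pi$ and $\pi_\eta$ be the invariant laws of $X$ and $\theta$. Put $\bar h=h-\pi(h)$. The function
$$
\varphi(y)=-\int_0^\infty\mathbb E_y\bar h(X_t)\,dt
$$
solves $\mathcal A\varphi=\bar h$. Write
$$
f=\sigma^{\mathsf T}\nabla\varphi,\qquad q=|f|^2,\qquad \chi(y,\xi)=\langle f(y),\xi\rangle^2-q(y).
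$$
Fix $\rho\in\{0,1\}$ and set
$$
S_k=\eta\sum_{j<k}\bar h(\theta_j),\qquad V_k=\eta\sum_{j<k}\big(q(\theta_j)+\rho\,\chi(\theta_j,\xi_{j+1})\big).
$$
For a run of $m$ steps, let $T=m\eta$ and $W=S_m/\sqrt{V_m}$. Any convention may be used on $\{V_m=0\}$. When $m=\lfloor\eta^{-2}\rfloor$, put
$$
W_\eta=\frac{\eta^{-1/2}\big(\frac1m\sum_{k<m}h(\theta_k)-\pi(h)\big)}{\sqrt{V_m/T}}=\frac{W}{\sqrt{\eta T}} .
$$
For $\rho=0$ this is the statistic of [1]. For $\rho=1$ it is the second statistic of [2]. We write $\Phi$ for the standard normal distribution function, $\Phi'$ for its density, and $\bar\Phi=1-\Phi$.

### 1.2 Previous results

Take $\theta_0\sim\pi_\eta$. For $\rho=0$, Lu, Tan and Xu [1] obtained
$$
\frac{\mathbb P(W_\eta\ge x)}{\bar\Phi(x)}=1+O\big((1+x)\eta^{1/6}\big),\qquad c\eta^{1/6}\le x=o(\eta^{-1/6}).
$$
The best result we know of is due to Fan, Hu and Xu [2, Theorems 2.1 and 2.2 of the arXiv version]. For both values of $\rho$ it reads
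$$
\Big|\log\frac{\mathbb P(W_\eta> x)}{\bar\Phi(x)}\Big|\le C\Big(x^3\eta+x^2\eta^{1/2}+(1+x)(\eta|\log\eta|)^{1/2}\Big),\qquad 0\le x\le\eta^{-3/4}.
$$
This bound tends to zero exactly when $x=o(\eta^{-1/4})$. It gives the Berry–Esseen rate $(\eta|\log\eta|)^{1/2}$. Related results exist for stochastic gradient Langevin dynamics [3] and for the Milstein scheme with multiplicative noise [4]. The range in [4] is $o(\eta^{-1/8})$.

### 1.3 New results

**Theorem 1.** Assume (A), $\rho\in\{0,1\}$ and $\mathbb E|\theta_0|^6\le M_0$. There are $c,C,\eta_0,T_0>0$, depending only on $g,\sigma,h,M_0$, such that for $\eta\le\eta_0$ and $T_0\le T\le\eta^{-2}$,
$$
\Big|\log\frac{\mathbb P(\pm W\ge x)}{\bar\Phi(x)}\Big|\le C(1+x)\Big(\frac1{\sqrt T}+\eta\sqrt T\Big),\qquad 0\le x\le c\sqrt T. \tag{1.1}
$$
In particular,
$$
\Big|\frac{\mathbb P(\pm W_\eta\ge x)}{\bar\Phi(x)}-1\Big|\le C(1+x)\sqrt\eta,\qquad 0\le x\le c\eta^{-1/2}, \tag{1.2}
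$$
and $\sup_{x\in\mathbb R}|\mathbb P(W_\eta\le x)-\Phi(x)|\le C\sqrt\eta$.

The moment condition covers every deterministic starting point. By Lemma 6, it also covers $\theta_0\sim\pi_\eta$.

To describe the leading error term, let
$$
\Gamma(\psi_1,\psi_2)=\langle\sigma^{\mathsf T}\nabla\psi_1,\sigma^{\mathsf T}\nabla\psi_2\rangle,\qquad \mathcal A_\lambda=\mathcal A-\lambda\Gamma(\varphi,\cdot).
$$
For real $\lambda$, the operator $\mathcal A_\lambda$ generates the diffusion with drift $g-\lambda\sigma f$. Denote its invariant law by $\pi^\lambda$. Define
$$
\mathcal E_\lambda=\frac\lambda2\sum_{i=1}^d\big[(\mathcal A_\lambda g_i)\,\partial_i\varphi+\Gamma(g_i,\partial_i\varphi)\big]+\rho\Big[\frac{\lambda^3}2\nabla^2\varphi(\sigma f,\sigma f)-\frac{\lambda^4}4q^2\Big],
$$
$$
v_\infty(\lambda)=\pi^\lambda(q),\qquad G_\infty(\lambda)=\log\pi(e^{-\lambda\varphi})+\log\pi^\lambda(e^{\lambda\varphi})+\pi^\lambda(\mathcal E_\lambda). \tag{1.3}
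$$
We will see that these two functions are analytic near $0$ and that $v_\infty(0)>0$. Hence the relations
$$
\Psi\big(\lambda\sqrt{v_\infty(\lambda)}\big)=\frac{e^{G_\infty(\lambda)}}{1+\lambda v_\infty'(\lambda)/(2v_\infty(\lambda))},\qquad \beta(a)=\frac{\Psi(a)-1}{a} \tag{1.4}
$$
define analytic functions near $0$, with $\Psi(0)=1$ and $\beta(0)=\Psi'(0)$.

**Theorem 2.** Assume (A), $\rho\in\{0,1\}$ and $\theta_0\sim\pi_\eta$. There is $c>0$ such that, as $\eta\to0$,
$$
\mathbb P(W_\eta\ge x)=\bar\Phi(x)+\sqrt\eta\,\Phi'(x)\big[\beta(x\sqrt\eta)+o(1)\big]
$$
uniformly in $0\le x\le c\eta^{-1/2}$. In particular, the ratio $\mathbb P(W_\eta\ge x)/\bar\Phi(x)$ at $x=a\eta^{-1/2}$ converges to $\Psi(a)$ for every $a\in[0,c]$.

**Corollary 3 (optimality).** In the setting of Theorem 2,
$$
\eta^{-1/2}\sup_x|\mathbb P(W_\eta\le x)-\Phi(x)|\longrightarrow|\beta(0)|\,\Phi'(0).
$$
If $\beta(0)\neq0$, there is $c'>0$ such that, for all small $\eta$,
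$$
\Big|\frac{\mathbb P(W_\eta\ge x)}{\bar\Phi(x)}-1\Big|\ge c'(1+x)\sqrt\eta,\qquad 0\le x\le c'\eta^{-1/2}.
$$
This is the case for $d=1$, $g(y)=-y$, $\sigma=\sqrt2$ and $h(y)=(2y^2-1)e^{-y^2/2}$.

Thus the error in (1.2) and the range $o(\eta^{-1/2})$ are optimal under (A). We make no claim about $x>c\eta^{-1/2}$.

### 1.4 Method and credits

The papers [1, 2] split $S_m$ into a martingale and a remainder, and bound the tail of the remainder. We work instead with the joint Laplace transform of $(S_m,V_m)$.

The key fact is that, for $m=\lfloor\eta^{-2}\rfloor$, the quantity $\log\mathbb E\exp(\lambda S_m-\lambda^2V_m/2)$ stays bounded for $\lambda$ in a fixed complex disc. This makes the whole Cramér series vanish. As a result the normal range is $o(T^{1/2})$, rather than the $o(T^{1/6})$ familiar from sums of $T$ independent terms.

The same cancellation is known for the signed root of a likelihood ratio statistic; see Barndorff-Nielsen [5] and Mykland [6]. We use Cramér's exponential tilting and Nagaev's spectral method, the latter on weighted spaces as in Kontoyiannis and Meyn [7]. Sharp asymptotics for nonlinear functions of a fixed Markov random walk were developed by Chan and Lai [8]. Lemma 9 follows the weak error expansions of Talay and Tubaro [9] and Ferré and Stoltz [10].

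We use no estimate from [1] or [2]. Those papers use boundedness of $\varphi$ and a concentration inequality whose constant does not depend on $\eta$ [1, Lemmas 3.1 and 5.1]. However, $\varphi$ can grow logarithmically (take $g(y)=-y$ and $h=\tanh$), and the chain needs order $1/\eta$ steps to mix. Section 3 takes both facts into account.

## 2. A general tail theorem

Write $\gamma(\lambda)=(\lambda,-\lambda^2/2)$ and $\mathbb D_r=\{\zeta\in\mathbb C:|\zeta|<r\}$. Fix $r\in(0,1]$, $M\ge1$ and $v_0>0$. Let $(S,V)$ be a random vector with $V\ge0$, and put $W=S/\sqrt V$. Let $T\ge1$ and $1\le N\le M\sqrt T$. Consider the following conditions.

**(H1)** On $\mathbb D_r^2$ we have $\mathbb Ee^{z_1S+z_2V}=e^{TK(z)}$, where $K$ is analytic, $K(0)=0$ and $|K|\le M$. Moreover, $\mathbb EV\ge v_0T$.

**(H2)** The function $G(\lambda)=TK(\gamma(\lambda))$ satisfies $|G|\le N$ on $\mathbb D_r$.

Subscripts on $K$ denote partial derivatives. We put $v(\lambda)=K_2(\gamma(\lambda))$.

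**Proposition 4.** Under (H1) and (H2) there are $c,C,T_0>0$, depending only on $r,M,v_0$, such that for $T\ge T_0$,
$$
\Big|\log\frac{\mathbb P(W\ge x)}{\bar\Phi(x)}\Big|\le\frac{C(1+x)N}{\sqrt T},\qquad 0\le x\le c\sqrt T .
$$

*Proof.* **Step 1: tilted laws.** By Cauchy's estimates, the derivatives of $K$ of order at most four are bounded on $\mathbb D_{r/2}^2$. Those of $G$ are $O(N)$ on $\mathbb D_{r/2}$. Differentiation gives, at the point $\gamma(\lambda)$,
$$
K_1-\lambda v=\frac{G'}T,\qquad K_{12}-\lambda K_{22}=v',\qquad K_{11}-2\lambda K_{12}+\lambda^2K_{22}=v+\frac{G''}T. \tag{2.1}
$$
Since $v(0)=\mathbb EV/T\ge v_0$, we have $K_{11}(0)\ge v_0/2$ for large $T$.

For real $z$ and $\lambda$, define
$$
d\mathbb P_z=e^{z_1S+z_2V-TK(z)}\,d\mathbb P,\qquad Y=S-\frac\lambda2\big(V+Tv(\lambda)\big).
$$
Fix a small $\varepsilon>0$, and let $|\lambda|\le\varepsilon$ and $z\in[-2\varepsilon,2\varepsilon]^2$. Then $v(\lambda)\ge v_0/2$, the derivative of $\lambda\sqrt{v(\lambda)}$ is at least $c$, and $cT\le\operatorname{Var}_zY\le CT$. Taylor expansion of $K$ gives
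$$
\log\mathbb E_ze^{itY}=it\,\mathbb E_zY-\frac{t^2}2\operatorname{Var}_zY+O(T|t|^3),\qquad |t|\le\varepsilon. \tag{2.2}
$$
For small $\varepsilon$, the remainder is at most $\frac14t^2\operatorname{Var}_zY$. So the characteristic function of the standardized $Y$ differs from $e^{-t^2/2}$ by at most $CT^{-1/2}|t|^3e^{-t^2/4}$ for $|t|\le c\sqrt T$. Esseen's smoothing inequality [11, XVI.3] yields
$$
\sup_y\Big|\mathbb P_z\big(Y\le\mathbb E_zY+y\sqrt{\operatorname{Var}_zY}\big)-\Phi(y)\Big|\le\frac C{\sqrt T}. \tag{2.3}
$$
In particular, $\mathbb P_z(|Y|\le\ell)\le C(1+\ell)/\sqrt T$ for all $\ell\ge0$.

**Step 2: a joint bound.** Write $\mathbb P_\lambda=\mathbb P_{\gamma(\lambda)}$, $v=v(\lambda)$ and $D=\sqrt V-\sqrt{Tv}$. We claim that, for some $c_*>0$,
$$
\mathbb P_\lambda(|Y|\le\ell,\ |D|\ge j)\le\frac{C(1+\ell)}{\sqrt T}\,e^{-c_*j^2},\qquad j,\ell\ge0. \tag{2.4}
$$
If $|D|\ge j$, then
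$$
|V-Tv|=|D|\big(\sqrt V+\sqrt{Tv}\big)\ge\Delta:=cj\max(j,\sqrt T).
$$
Take $\zeta=\delta\min(1,j/\sqrt T)$ with $0<\delta\le\varepsilon$. Since $\mathbb E_\lambda V=Tv$, we have $\mathbb E_\lambda e^{\pm\zeta(V-Tv)}\le e^{CT\zeta^2}$. So the left side of (2.4) is at most
$$
e^{-\zeta\Delta+CT\zeta^2}\sum_\pm\mathbb P_{\gamma(\lambda)\pm(0,\zeta)}(|Y|\le\ell).
$$
Here $\zeta\Delta=c\delta j^2$ and $T\zeta^2\le\delta^2j^2$. Choosing $\delta$ small proves (2.4).

**Step 3: change of measure.** Let $0\le x\le c\sqrt T$ with $c$ small. There is $\lambda\in[0,\min(\varepsilon,\sqrt{c_*})]$ such that
$$
x=\lambda\sqrt{Tv(\lambda)}.
$$
For this $\lambda$ we have the exact identities
$$
S-x\sqrt V=Y+\frac\lambda2D^2,\qquad \lambda S-\frac{\lambda^2}2V=\lambda Y+\frac{x^2}2 .
$$
For a small fixed $\zeta>0$, we also have $\mathbb P(V=0)\le e^{TK(0,-\zeta)}\le e^{-\zeta v_0T/2}$. This is less than $T^{-1}e^{G(\lambda)-x^2/2}$ if $c$ is small and $T$ is large. Therefore
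$$
\mathbb P(W\ge x)=e^{G(\lambda)-x^2/2}\big(I_1+I_2+O(T^{-1})\big), \tag{2.5}
$$
where
$$
I_1=\mathbb E_\lambda\big[e^{-\lambda Y};\,Y\ge0\big],\qquad I_2=\mathbb E_\lambda\big[e^{-\lambda Y};\,-\lambda D^2/2\le Y<0\big].
$$
By (2.4) and $\lambda^2\le c_*$, the event $\{j\le|D|<j+1\}$ contributes to $I_2$ at most
$$
CT^{-1/2}(1+j)^2\exp\big(c_*(j+1)^2/2-c_*j^2\big). \tag{2.6}
$$
Summing over integers $j\ge0$ gives $I_2\le CT^{-1/2}$.

**Step 4: the main term.** Put $\kappa=K_{22}(\gamma(\lambda))$ and $Ts^2=\operatorname{Var}_\lambda Y$. By (2.1),
$$
\mathbb E_\lambda Y=G',\qquad s^2=v+\lambda v'+\frac{\lambda^2\kappa}4+\frac{G''}T,\qquad \frac{\operatorname{Cov}_\lambda(Y,V)}T=v'+\frac{\lambda\kappa}2. \tag{2.7}
$$
Set
$$
\omega=\frac{G'}{s\sqrt T}=O\Big(\frac N{\sqrt T}\Big),\qquad p=\lambda s\sqrt T=\frac{xs}{\sqrt v}=x\big(1+O(\lambda+N/T)\big).
$$
Then $\omega$ is bounded, and we may assume $x/2\le p\le2x$. Let
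$$
R(y)=\int_0^\infty e^{-yt}\Phi'(t)\,dt=e^{y^2/2}\bar\Phi(y).
$$
On any half-line that is bounded below,
$$
R(y)\asymp(1+|y|)^{-1},\qquad |R'(y)|\le C(1+|y|)^{-2},\qquad |R''(y)|\le C(1+|y|)^{-3}. \tag{2.8}
$$
The function $e^{-\lambda y}\mathbf 1_{y\ge0}$ has total variation at most $2$. Hence (2.3) gives
$$
I_1=e^{-\omega^2/2}R(p-\omega)+O(T^{-1/2}).
$$
By (2.8),
$$
\Big|\log\frac{e^{-\omega^2/2}R(p-\omega)}{R(x)}\Big|\le C\big(|\omega|+\lambda+N/T\big).
$$
The terms of order $T^{-1/2}$ in (2.5) have relative size $O((1+x)/\sqrt T)$. This is at most $1/2$ when $c$ is small and $T$ is large. Finally, $\lambda\le Cx/\sqrt T$ and $|G(\lambda)|\le CN\lambda$. Inserting these bounds in (2.5) completes the proof. ∎

A non-lattice condition lets us identify the leading error term.

**Proposition 5.** Consider a sequence of vectors satisfying (H1) and (H2), with $r,M,v_0,N$ fixed and $T\to\infty$. Suppose that $G$ and $v$ converge on $(-r,r)$ to functions $G_\infty$ and $v_\infty$. Suppose also that the following holds along every subsequence.

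**(H3)** If $\lambda_T\to\lambda\in(-r,r)$, $\operatorname{Re}z=\gamma(\lambda_T)$ and $\operatorname{Im}z\to t(1,-\lambda/2)$ with $t\ne0$, then $\mathbb Ee^{z_1S+z_2V}=o(T^{-1/2})$.

Then $G_\infty$ and $v_\infty$ are analytic. With $\beta$ defined from them by (1.4), there is $c>0$ such that, uniformly in $0\le x\le c\sqrt T$,
$$
\mathbb P(W\ge x)=\bar\Phi(x)+\frac{\Phi'(x)}{\sqrt T}\big[\beta(x/\sqrt T)+o(1)\big].
$$

*Proof.* By Vitali's theorem, the limits are analytic and all derivatives converge locally uniformly. We keep the notation of the previous proof.

It suffices to treat an arbitrary sequence $x=x_T$ and to argue along subsequences. So we may assume that $\lambda\to\lambda_\infty$ and, by Montel's theorem, that $K$ converges locally uniformly. Then $v,v',s,\kappa$ and $G(\lambda)$ converge. When these symbols appear in a limit below, they stand for their limiting values.

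Put $U=(V-Tv)/\sqrt T$. By (H3) and compactness, for fixed $0<\varepsilon'<A$ and $t_2\in\mathbb R$,
$$
\sup_{\varepsilon'\le|t|\le A}\big|\mathbb E_\lambda e^{itY+it_2U}\big|=o(T^{-1/2}). \tag{2.9}
$$

**Step 1: expansion of $I_1$.** Let $T\kappa_3$ be the third cumulant of $Y$ under $\mathbb P_\lambda$, and put $\alpha_T=\kappa_3/(6s^3)$. Take one more term in (2.2). For $|t|\le\varepsilon s\sqrt T$ this gives
$$
\Big|\mathbb E_\lambda e^{itY/(s\sqrt T)}-e^{-t^2/2}\Big(1+i\omega t+\frac{\alpha_T(it)^3}{\sqrt T}\Big)\Big|\le\frac CT(t^2+t^6)e^{-t^2/4}.
$$
Apply the smoothing inequality with cutoff $As\sqrt T$, use (2.9) on the remaining frequencies, and then let $A\to\infty$. We obtain, uniformly in $y$,
$$
\mathbb P_\lambda(Y\le ys\sqrt T)=\int_{-\infty}^y\Phi'(t)\Big(1+\omega t+\frac{\alpha_T}{\sqrt T}(t^3-3t)\Big)dt+o(T^{-1/2}).
$$
Integration by parts gives $\int_0^\infty e^{-pt}(t^3-3t)\Phi'(t)\,dt=-\Phi'(0)-p^2R'(p)$. Hence
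$$
I_1=R(p)-\omega R'(p)-\frac{\alpha_T}{\sqrt T}\big(\Phi'(0)+p^2R'(p)\big)+o(T^{-1/2}). \tag{2.10}
$$

**Step 2: the limit of $\sqrt T\,I_2$.** Under $\mathbb P_\lambda$, the pair $(Y/\sqrt T,U)$ converges to a centred Gaussian vector, which may be degenerate. By (2.7), the conditional variance of its second coordinate given the first is $4v\tau^2$, where
$$
\tau^2=\frac{v\kappa-(v')^2}{4vs^2}.
$$

We use the classical Fourier proof of the local limit theorem. The function
$$
\mathsf k(y)=y^{-2}\big(\sin^2y+\sin^2(\sqrt2\,y)\big)
$$
is continuous, strictly positive and integrable. It can be written $\mathsf k(y)=\int\hat{\mathsf k}(t)e^{ity}dt$ with $\hat{\mathsf k}$ continuous and compactly supported. Thus
$$
\sqrt T\,\mathbb E_\lambda\big[\mathsf k(Y)e^{it_1Y+it_2U}\big]=\int\hat{\mathsf k}\Big(\frac t{\sqrt T}-t_1\Big)\,\mathbb E_\lambda e^{itY/\sqrt T+it_2U}\,dt .
$$
For $|t|\le\varepsilon'\sqrt T$ with $\varepsilon'$ small, Taylor expansion of $K$ bounds the last expectation by $C_{t_2}e^{-ct^2}$. The rest of the integral tends to zero by (2.9). By dominated convergence, the limit is
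$$
\frac{\Phi'(0)}s\,e^{-2v\tau^2t_2^2}\int\mathsf k(y)e^{it_1y}\,dy .
$$

Now apply Lévy's continuity theorem and divide by $\mathsf k$. Note that $D-U/(2\sqrt v)\to0$ uniformly for bounded $U$, and that $U$ is bounded when $D$ is. It follows that $\sqrt T\,\mathbb P_\lambda((Y,D)\in\cdot)$ converges vaguely to
$$
s^{-1}\Phi'(0)\,dy\otimes\mathcal N(0,\tau^2).
$$
The limiting boundary of the region in $I_2$ is null for this measure. The bound (2.6) controls large $|D|$ uniformly. Therefore, with $Z$ standard normal,
$$
\sqrt T\,I_2\longrightarrow\frac{\Phi'(0)}s\,\mathbb E\int_{-\lambda_\infty\tau^2Z^2/2}^0e^{-\lambda_\infty y}\,dy<\infty. \tag{2.11}
$$

**Step 3: the case $\lambda_\infty>0$.** Here $p\to\infty$, so $pR(p)\to\Phi'(0)$ and $p^2R'(p)\to-\Phi'(0)$. By (2.10), $\sqrt T\,I_1\to\Phi'(0)/(\lambda_\infty s)$. Adding (2.11) gives
$$
\sqrt T(I_1+I_2)\longrightarrow\frac{\Phi'(0)}{\lambda_\infty s\sqrt{1-\lambda_\infty^2\tau^2}}.
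$$
By (2.7),
$$
s^2(1-\lambda_\infty^2\tau^2)=v\Big(1+\frac{\lambda_\infty v'}{2v}\Big)^2.
$$
Let $a=\lambda_\infty\sqrt v=\lim x/\sqrt T$. Then (2.5) gives $\sqrt T\,\mathbb P(W\ge x)/\Phi'(x)\to\Psi(a)/a$. Since $\sqrt T\,\bar\Phi(x)/\Phi'(x)\to1/a$, the claim follows.

**Step 4: the case $\lambda_\infty=0$.** Now $x=o(\sqrt T)$, and $I_2=o(T^{-1/2})$ by (2.11). Put
$$
\mu=\frac{G_\infty'(0)}{v_\infty(0)^{1/2}},\qquad \alpha=\frac{v_\infty'(0)}{2v_\infty(0)^{3/2}}.
$$
By (1.4), $\beta(0)=\mu-\alpha$. Since $K_{111}(0)-3K_{12}(0)=G'''(0)/T\to0$, we have $\alpha_T\to\alpha$. Also $\sqrt T\,\omega\to\mu$. By (2.7),
$$
p-x=(\alpha+o(1))\frac{x^2}{\sqrt T}+O(x/T).
$$
Hence (2.8) gives
$$
R(p)=R(x)+\frac{\alpha x^2R'(x)}{\sqrt T}+o(T^{-1/2}),
$$
as well as $R'(p)=R'(x)+o(1)$ and $p^2R'(p)=x^2R'(x)+o(1)$. The two terms containing $x^2R'(x)$ cancel in (2.10). Using $R'(x)=xR(x)-\Phi'(0)$, we get
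$$
I_1=R(x)\Big(1-\frac{\mu x}{\sqrt T}\Big)+\frac{(\mu-\alpha)\Phi'(0)}{\sqrt T}+o(T^{-1/2}).
$$
Finally, $e^{G(\lambda)}=1+(\mu+o(1))x/\sqrt T$, and $xR(x)$ is bounded. So (2.5) becomes
$$
\mathbb P(W\ge x)=\bar\Phi(x)+T^{-1/2}\Phi'(x)\big(\mu-\alpha+o(1)\big).\qquad∎
$$

## 3. Estimates uniform in the step size

In this section $\eta$ is small, and no constant depends on $\eta$. The radius $r>0$ will be decreased finitely many times, independently of $\eta$.

Let $P$ be the transition operator of $(\theta_k)$. Put $w_p(y)=1+|y|^p$ and $w=w_6$. We work in the Banach space of complex Borel functions with finite norm $\|\psi\|=\sup|\psi|/w$. The same symbol denotes the operator norm.

### 3.1 Ergodicity and the Poisson equation

**Lemma 6.** Let $p\ge2$ be even. For small $\eta$, the chain has a unique invariant law $\pi_\eta$, and
$$
P^kw_p\le Cw_p,\qquad \pi_\eta(w_p)\le C,\qquad |P^k\psi-\pi_\eta(\psi)|\le Ce^{-ck\eta}w_p\quad\text{if }|\psi|\le w_p.
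$$
The same statements hold, with $t$ in place of $k\eta$, for the diffusion with drift $g+b$, where $b$ is bounded and locally Lipschitz.

*Proof.* By (A), $|y+\eta g(y)|^2\le(1-c\eta)|y|^2+C\eta$. By convexity, the same holds with the power $p$. Also
$$
\mathbb E|y+\sqrt\eta\,\sigma\xi_1|^p\le|y|^p+C\eta(1+|y|^{p-2}).
$$
Together these give $Pw_p\le(1-c\eta)w_p+C\eta$, which implies the moment bounds. With $n=\lceil1/\eta\rceil$, it also gives $P^nw_p\le\vartheta w_p+C_0$ for constants $\vartheta<1$ and $C_0$.

Start the chain at $y$ and put $\theta_k'=\theta_k+(1-k/n)(y'-y)$. Then $\theta_0'=y'$ and $\theta'_n=\theta_n$. The drift of $\theta'$ differs from $g(\theta_k')$ by at most $(L+1)|y-y'|$. By the chain rule for relative entropy, the law of $(\theta_k')_{k\le n}$ has entropy at most $C|y-y'|^2$ relative to the chain started at $y'$. The Bretagnolle–Huber inequality gives
$$
d_{TV}\big(P^n(y,\cdot),P^n(y',\cdot)\big)\le1-\tfrac12e^{-C|y-y'|^2}.
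$$
So for some $\delta>0$, this distance is at most $1-\delta$ whenever $w_p(y)+w_p(y')\le4C_0/(1-\vartheta)$.

We conclude by the proof of Harris' theorem due to Hairer and Mattingly [12]. Consider the metric
$$
\mathbf 1_{y\ne y'}\Big(2+\frac{\delta}{2C_0}\big(w_p(y)+w_p(y')\big)\Big).
$$
Under a maximal coupling of $P^n(y,\cdot)$ and $P^n(y',\cdot)$, its expectation is at most
$$
2d_{TV}+\delta+\frac{\delta\vartheta}{2C_0}\big(w_p(y)+w_p(y')\big).
$$
Treat separately the cases where $w_p(y)+w_p(y')$ is below and above $4C_0/(1-\vartheta)$. In both, the metric contracts by a factor less than one that depends only on $\vartheta$ and $\delta$. This gives existence, uniqueness and the stated convergence.

For the diffusion, the drift inequality follows from Itô's formula. Use the shift $X_t+(1-t)(y'-y)$ on $[0,1]$. Girsanov's theorem bounds the relative entropy by $C(1+|y-y'|^2)$, and the rest is unchanged. ∎

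These diffusions have drifts of linear growth. Their laws on $[0,1]$ are therefore equivalent to that of $y+\sigma B$. In particular, their invariant laws have full support.

**Lemma 7.** We have $\varphi\in C^3$, $\mathcal A\varphi=\bar h$ and $\pi(q)>0$. Moreover,
$$
|\varphi(y)|\le C\log(2+|y|),\qquad |\nabla^j\varphi(y)|\le C(1+|y|)^{j-1}\quad(j=1,2,3).
$$

*Proof.* Lemma 6 gives $|\mathbb E_y\bar h(X_t)|\le C\min(1,w_2(y)e^{-ct})$. Integrating in $t$ gives the logarithmic bound.

Eberle's theorem [13, Theorem 1 and Corollary 2] applies under (A). It shows that the Wasserstein-1 distance between the laws of $X_t$ started at $y$ and at $y'$ is at most $Ce^{-ct}|y-y'|$. Since $h$ is Lipschitz, so is $\varphi$.

The process $\varphi(X_t)-\int_0^t\bar h(X_s)\,ds$ is a continuous martingale. On any ball, the problem $\mathcal A\psi=\bar h$ with boundary values $\varphi$ has a classical solution [14, Theorem 6.13]. Optional stopping shows that $\psi=\varphi$. By interior regularity [14, Theorem 6.17], $\varphi\in C^3$.

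Fix $y$ and put $\delta=(1+|y|)^{-1}$. On the unit ball, the function $\tilde\varphi(e)=(\varphi(y+\delta e)-\varphi(y))/\delta$ is bounded uniformly in $y$. It solves
$$
\tfrac12\operatorname{tr}(\sigma\sigma^{\mathsf T}\nabla^2\tilde\varphi)+\langle\delta g(y+\delta e),\nabla\tilde\varphi\rangle=\delta\bar h(y+\delta e).
$$
The coefficients and the right side are bounded in $C^{1,1}$ uniformly in $y$. The interior Schauder estimates [14, Chapter 6] bound $\nabla^2\tilde\varphi(0)$ and $\nabla^3\tilde\varphi(0)$. Rescaling gives the derivative bounds.

Finally, $\varphi$ is nonconstant because $h$ is. Since $\pi$ has full support, $\pi(q)>0$. ∎

### 3.2 The Feynman–Kac operator

For $z\in\mathbb C^2$ with $|\operatorname{Re}z_i|\le1$, define
$$
Q_z\psi(y)=\mathbb E_y\big[e^{z_1S_1+z_2V_1}\psi(\theta_1)\big].
$$
Then $Q_z^k\psi(y)=\mathbb E_y[e^{z_1S_k+z_2V_k}\psi(\theta_k)]$.

**Lemma 8.** There is $r>0$ with the following property. On $\mathbb D_r^2$ there are an analytic function $\Lambda$ and an analytic family of rank-one projections $\Pi_z$, both bounded uniformly in $\eta$, such that
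$$
Q_z\Pi_z=\Pi_zQ_z=e^{\eta\Lambda(z)}\Pi_z,\qquad \big\|e^{-k\eta\Lambda(z)}Q_z^k-\Pi_z\big\|\le Ce^{-ck\eta}\quad(k\ge0).
$$
Moreover, $\Lambda(0)=0$, $\Pi_0\psi=\pi_\eta(\psi)\mathbf 1$ and $\|\Pi_z-\Pi_0\|\le C|z|$.

*Proof.* Since $\bar h$ and $f$ are bounded,
$$
|S_k|+|V_k|\le C\eta\sum_{j=1}^k(1+|\xi_j|^2).
$$
For small $\eta$ and $k\eta\le t$, any fixed exponential moment of this sum is at most $C_t$. By Cauchy–Schwarz and Lemma 6, $z\mapsto Q_z^k$ is analytic on $\mathbb D_1^2$ with $\|Q_z^k\|\le C_t$. So for $n=\lceil t_0/\eta\rceil$ with $t_0\ge1$, and with $\Pi_0$ as in the statement,
$$
\|Q_z^n-\Pi_0\|\le Ce^{-ct_0}+C_{t_0}|z|. \tag{3.1}
$$

The resolvent of $\Pi_0$ is $(\zeta-1)^{-1}\Pi_0+\zeta^{-1}(I-\Pi_0)$. It is bounded by a constant $C_*\ge4$ outside the open discs of radius $1/4$ about $0$ and $1$. Choose first $t_0$ and then $r$ so that (3.1) is at most $1/(2C_*)$. The resolvent of $Q_z^n$ is then bounded by $2C_*$ outside these discs.

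Let $\Pi_z$ be the Riesz projection of $Q_z^n$ for the disc about $1$. It is analytic and uniformly bounded. At $z=0$ it agrees with the given $\Pi_0$, so it has rank one. Let $\ell(z)$ be the corresponding eigenvalue. Then $|\ell(z)-1|<1/4$. Integrating over the circle about $0$ gives
$$
\|Q_z^{nj}(I-\Pi_z)\|\le C4^{-j}.
$$

Since $Q_z$ commutes with $\Pi_z$, it acts on the range of $\Pi_z$ as a scalar. This scalar is an analytic $n$-th root of $\ell(z)$ and equals $1$ at $z=0$. Hence it is $e^{\eta\Lambda(z)}$ with $\Lambda=(n\eta)^{-1}\log\ell$.

Writing $k=nj+k'$ with $0\le k'<n$ gives the exponential bound. The last assertion follows from the Schwarz lemma. ∎

For $\lambda\in\mathbb D_r$, put
$$
u=u_\lambda=e^{-\lambda\varphi},\qquad F=\lambda\bar h-\frac{\lambda^2}2q .
$$
A direct computation gives
$$
\mathcal Au=-Fu,\qquad (\mathcal A+F)(u\psi)=u\,\mathcal A_\lambda\psi. \tag{3.2}
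$$
The next lemma says that $u$ is almost invariant under $Q_{\gamma(\lambda)}$.

**Lemma 9.** For small $r$ and $\lambda\in\mathbb D_r$,
$$
\|Q_{\gamma(\lambda)}u-u\|\le C\eta^2,\qquad |\Lambda(\gamma(\lambda))|\le C\eta .
$$
For fixed real $\lambda$, we have the pointwise limit
$$
\eta^{-2}\big(Q_{\gamma(\lambda)}u-u\big)\longrightarrow u\big(\mathcal E_\lambda-\tfrac12\mathcal A_\lambda F\big)\qquad(\eta\to0). \tag{3.3}
$$

*Proof.* For small $r$, Lemma 7 gives $|u|^{\pm1}\le C(1+|y|)$ and $\|u-\mathbf 1\|\le C|\lambda|$. It also gives
$$
|\nabla^ju|\le C(1+|y|)^j\quad(j=1,2,3),\qquad |\nabla^jF|\le C(1+|y|)^j\quad(j=0,1,2).
$$
Fix $y$ and let $Z_t=y+tg(y)+\sigma B_t$. By Itô's formula and (3.2),
$$
Pu(y)-u(y)=\int_0^\eta\mathbb EH(Z_t)\,dt,\qquad H(y')=-(Fu)(y')+\langle g(y)-g(y'),\nabla u(y')\rangle .
$$
The function $H$ is twice differentiable. Its first two derivatives are bounded by $C(1+|y|+|y'|)^4$. By Taylor's formula, $t^{-1}(\mathbb EH(Z_t)-H(y))$ is bounded by $Cw(y)$ for $t\le1$. By the Peano form of the remainder and dominated convergence, it tends to $\mathcal AH(y)$ as $t\to0$. Using (3.2), we find at the point $y$
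$$
\mathcal AH=u\Big(F^2-\mathcal A_\lambda F+\lambda\sum_i\big[(\mathcal A_\lambda g_i)\partial_i\varphi+\Gamma(g_i,\partial_i\varphi)\big]\Big).
$$

In the next two displays, $o(\eta^2)$ denotes a term that is $o(\eta^2)$ pointwise and $O(\eta^2)$ in norm. We have $Pu=u-\eta Fu+\frac12\eta^2\mathcal AH+o(\eta^2)$. Therefore
$$
e^{\eta F}Pu=u+\frac{\eta^2}2\big(\mathcal AH-F^2u\big)+o(\eta^2).
$$
When $\rho=0$, the left side is $Q_{\gamma(\lambda)}u$. This proves the first bound and (3.3) in that case.

When $\rho=1$, we have $Q_{\gamma(\lambda)}u(y)=e^{\eta F(y)}\mathbb E_y[e^{-\eta\lambda^2\chi/2}u(\theta_1)]$, where $\chi=\chi(y,\xi_1)$. Two Gaussian integrations by parts give
$\mathbb E_y[\chi u(\theta_1)]=\eta\,\mathbb E_y[\nabla^2u(\theta_1)](\sigma f(y),\sigma f(y))$.
Also $\mathbb E\chi^2=2q(y)^2$. Expanding the exponential therefore adds the term
$$
\eta^2\Big(-\frac{\lambda^2}2\nabla^2u(\sigma f,\sigma f)+\frac{\lambda^4}4q^2u\Big)+o(\eta^2).
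$$
Since $\nabla^2u(\sigma f,\sigma f)=u\big(\lambda^2q^2-\lambda\nabla^2\varphi(\sigma f,\sigma f)\big)$, this gives the $\rho$-term of $\mathcal E_\lambda$.

Finally, with $z=\gamma(\lambda)$, Lemma 8 gives
$$
\big(e^{\eta\Lambda(z)}-1\big)(\Pi_zu)(0)=\big(\Pi_z(Q_zu-u)\big)(0). \tag{3.4}
$$
For small $r$ we have $|(\Pi_zu)(0)|\ge1/2$. Thus $|e^{\eta\Lambda(z)}-1|\le C\eta^2$. Since $\Lambda$ is bounded, $|\Lambda(z)|\le C\eta$. ∎

### 3.3 The limit $\eta\to0$

Define the corresponding operator for the diffusion,
$$
\mathcal Q_z^t\psi(y)=\mathbb E_y\Big[\exp\Big(\int_0^t(z_1\bar h+z_2q)(X_s)\,ds\Big)\psi(X_t)\Big].
$$
For real $\lambda$, Itô's formula gives
$$
e^{\int_0^tF(X_s)ds}\,\frac{u(X_t)}{u(X_0)}=\exp\Big(-\lambda\int_0^t\langle f(X_s),dB_s\rangle-\frac{\lambda^2}2\int_0^tq(X_s)\,ds\Big).
$$
Let $\mathbb E^\lambda$ refer to the diffusion with generator $\mathcal A_\lambda$. Let $z=\gamma(\lambda)+it'(1,-\lambda/2)$ and $J=t'(\bar h-\lambda q/2)$. Since $f$ is bounded, Girsanov's theorem yields
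$$
\mathcal Q_z^t\psi(y)=u(y)\,\mathbb E_y^\lambda\Big[e^{i\int_0^tJ(X_s)ds}\,(\psi/u)(X_t)\Big]. \tag{3.5}
$$

**Lemma 10.** As $\eta\to0$, the following limits hold uniformly over $\|\psi\|\le1$ and over $y$ in bounded sets.

(a) If $z_\eta\to z$, $|\operatorname{Re}z_{\eta,i}|\le1$, and $k\eta$ stays bounded, then $Q_{z_\eta}^k\psi(y)-\mathcal Q_z^{k\eta}\psi(y)\to0$.

(b) If $\lambda_\eta\to\lambda$ in $(-r,r)$, then $\Pi_{\gamma(\lambda_\eta)}\psi(y)\to u_\lambda(y)\,\pi^\lambda(\psi/u_\lambda)$.

*Proof.* (a) Let $\bar X$ be the continuous interpolation of the scheme. It satisfies $d\bar X_s=g(\bar X_{\underline s})\,ds+\sigma\,dB_s$, where $\underline s=\eta\lfloor s/\eta\rfloor$.

The function $\bar h$ is Lipschitz, $\nabla q$ grows at most linearly, and $\eta\sum_{j<k}\chi(\theta_j,\xi_{j+1})$ is a martingale with variance $O(k\eta^2)$. Hence
$$
(S_k,V_k)-\int_0^{k\eta}(\bar h,q)(\bar X_s)\,ds\longrightarrow0\quad\text{in }L^2 .
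$$
The variables $|e^{z_{\eta,1}S_k+z_{\eta,2}V_k}|\,w(\theta_k)$ and $w(\theta_k)$ are bounded in $L^2$. So, up to $o(1)$, we may replace $Q_{z_\eta}^k\psi(y)$ by the expectation that defines $\mathcal Q_z^{k\eta}\psi(y)$, with $\bar X$ in place of $X$.

As in Dalalyan [15], Girsanov's theorem shows that the relative entropy of $\bar X$ with respect to $X$ on $[0,k\eta]$ is
$$
\frac12\,\mathbb E\int_0^{k\eta}\big|\sigma^{-1}\big(g(\bar X_{\underline s})-g(\bar X_s)\big)\big|^2ds=O(\eta).
$$
By Pinsker's inequality, the total variation distance tends to zero. The integrand defining $\mathcal Q_z^{k\eta}\psi$ is bounded in $L^2$ under both laws, so (a) follows.

(b) Fix $t$ and let $k=\lceil t/\eta\rceil$. By Lemmas 8 and 9,
$$
\|\Pi_{\gamma(\lambda_\eta)}-Q_{\gamma(\lambda_\eta)}^k\|\le Ce^{-ct}+o(1).
$$
We have $|\psi/u|\le Cw_8$. By (3.5) with $t'=0$, and Lemma 6 with $b=-\lambda\sigma f$,
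$$
\big|\mathcal Q_{\gamma(\lambda)}^{k\eta}\psi-u\,\pi^\lambda(\psi/u)\big|\le Ce^{-ct}u\,w_8 .
$$
Apply (a), let $\eta\to0$, and then let $t\to\infty$. ∎

Suppose that $\sup_\eta\|\psi_\eta\|<\infty$ and $\psi_\eta\to\psi$ pointwise. Part (b) and dominated convergence give
$$
\Pi_{\gamma(\lambda)}\psi_\eta\to u\,\pi^\lambda(\psi/u)\ \text{ locally uniformly},\qquad \pi_\eta(\psi_\eta)\to\pi(\psi). \tag{3.6}
$$
The second limit is the case $\lambda=0$ of the first.

**Lemma 11.** Let $r$ be small and let $\eta\to0$ along a sequence. Suppose that $\lambda_\eta\to\lambda$ in $(-r,r)$, $\operatorname{Re}z_\eta=\gamma(\lambda_\eta)$, and $\operatorname{Im}z_\eta\to t'(1,-\lambda/2)$ with $t'\neq0$. Then for some $c>0$,
$$
\big\|Q_{z_\eta}^{\lfloor\eta^{-2}\rfloor}\big\|=O(e^{-c/\eta}).
$$

*Proof.* Let $z=\lim z_\eta$ and let $J$ be as in (3.5). Since $h$ is nonconstant and $q$ is bounded, $J$ is nonconstant when $r$ is small.

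**Step 1: decay for the diffusion.** Let $X$ be the stationary diffusion with generator $\mathcal A_\lambda$. Put
$$
\varpi_j=\Big|\mathbb E^\lambda\Big[e^{i\int_j^{j+1}J(X_s)ds}\,\Big|\,X_j,X_{j+1}\Big]\Big|\in[0,1].
$$
Suppose that $\varpi_0=1$ almost surely. Then $e^{i\int_0^1J(X_s)ds}$ is almost surely a function of $(X_0,X_1)$. By equivalence with the law of $X_0+\sigma B$, there are $y,y'$ for which this functional is almost surely constant under the Brownian bridge from $y$ to $y'$.

The functional is continuous. The bridge has full support in the space of continuous paths from $y$ to $y'$, and this space is connected. So $\int_0^1J$ takes the same value along all such paths. Taking paths that spend nearly all their time at one point shows that $J$ is constant. This is a contradiction.

The sequence $(\varpi_j)$ is stationary and ergodic, so $\varpi_0\cdots\varpi_{n-1}\to0$ almost surely. Given $X_0,\dots,X_n$, the $n$ unit segments of the path and the path after time $n$ are independent. Hence (3.5) gives, for $t\ge n$ and $\|\psi\|\le1$,
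$$
\pi^\lambda\big(|\mathcal Q_z^t\psi|/u\big)\le C\,\mathbb E^\lambda\big[\varpi_0\cdots\varpi_{n-1}\,w_8(X_n)\big]=:\delta_n. \tag{3.7}
$$
By Cauchy–Schwarz, $\delta_n\to0$.

**Step 2: transfer to the scheme.** Write $z^0=\operatorname{Re}z_\eta$. We have $|Q_{z_\eta}^j\psi|\le Q_{z^0}^j|\psi|$. By Lemmas 8 and 9, $\|Q_{z^0}^j\|\le C$ for all $j\le\eta^{-2}$.

For small $r$, the range of $\Pi_{z^0}$ is spanned by $\Pi_{z^0}\mathbf 1$, and $\|\Pi_{z^0}\mathbf 1-\mathbf 1\|\le1/2$. Thus $\|\Pi_{z^0}\psi\|\le3|(\Pi_{z^0}\psi)(0)|$ for every $\psi$.

Fix an integer $n$ and put $k=\lceil n/\eta\rceil$. For any $\psi_\eta$ with $\|\psi_\eta\|\le1$, let $\tilde\psi_\eta=|Q_{z_\eta}^k\psi_\eta|$. By Lemmas 8 and 9,
$$
\|Q_{z_\eta}^{2k}\psi_\eta\|\le\|Q_{z^0}^k\tilde\psi_\eta\|\le C\big|(\Pi_{z^0}\tilde\psi_\eta)(0)\big|+Ce^{-cn}.
$$
Lemma 10, dominated convergence and (3.7) give
$$
\limsup_{\eta\to0}\big|(\Pi_{z^0}\tilde\psi_\eta)(0)\big|\le u(0)\,\delta_n.
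$$
Since the $\psi_\eta$ were arbitrary, we can fix $n$ so that $\|Q_{z_\eta}^{2k}\|\le1/2$ for all small $\eta$. Iterating this bound proves the lemma. ∎

## 4. Proofs of the main results

### Proof of Theorem 1

Let $\nu$ be the law of $\theta_0$. By Lemma 8,
$$
\mathbb Ee^{z_1S_m+z_2V_m}=\nu(Q_z^m\mathbf 1)=e^{T\Lambda(z)}\Theta(z),\qquad \Theta(z)=\nu(\Pi_z\mathbf 1)+O(e^{-cT}).
$$
The function $\Theta$ is analytic and uniformly bounded, and $\Theta(0)=1$. After decreasing $r$, we have $|\Theta-1|\le1/2$ on $\mathbb D_r^2$. Thus
$$
K=\Lambda+T^{-1}\log\Theta
$$
is analytic and uniformly bounded.

By Lemma 6, $\mathbb EV_m\ge T\pi_\eta(q)-C$. By (3.6) and Lemma 7, $\pi_\eta(q)\to\pi(q)>0$. So (H1) holds for small $\eta$ and large $T$.

By Lemma 9, (H2) holds with $N=C(1+\eta T)$. Since $1\le T\le\eta^{-2}$, we have $N\le2C\sqrt T$. Proposition 4 gives (1.1) for $W$. Replacing $h$ by $-h$ gives it for $-W$.

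Now let $m=\lfloor\eta^{-2}\rfloor$, so that $\eta T=1+O(\eta^2)$. We have $\{W_\eta\ge x\}=\{W\ge x'\}$ with $x'=x\sqrt{\eta T}$. For $0\le x\le c\eta^{-1/2}$,
$$
\frac{x'}{\sqrt T}=x\sqrt\eta,\qquad \frac{\Phi'(x')}{\Phi'(x)}=1+O(\eta),\qquad \bar\Phi(x')-\bar\Phi(x)=O\big(\eta^{3/2}\Phi'(x)\big). \tag{4.1}
$$
The right side of (1.1) is bounded in this range, so (1.2) follows. The Berry–Esseen bound follows from (1.2) for $|x|<c\eta^{-1/2}$, and from monotonicity for the remaining $x$. ∎

### Proof of Theorem 2

Take $m=\lfloor\eta^{-2}\rfloor$, $\nu=\pi_\eta$, and any sequence $\eta\to0$. Conditions (H1) and (H2) hold with $N$ fixed, and (H3) follows from Lemma 11. It remains to show that $G$ and $v$ converge to the functions in (1.3). Fix $\lambda\in(-r,r)$ and put $z=\gamma(\lambda)$.

We have $G(\lambda)=T\Lambda(z)+\log\Theta(z)$. By (3.6),
$$
\Theta(z)\to\pi(u)\,\pi^\lambda(1/u).
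$$
The function $F$ is $C^2$ with polynomially bounded derivatives, so $\pi^\lambda(\mathcal A_\lambda F)=0$. Divide (3.4) by $\eta^2$ and apply (3.3) and (3.6). This gives $\Lambda(z)/\eta\to\pi^\lambda(\mathcal E_\lambda)$. Since $\eta T\to1$, we conclude that $G(\lambda)\to G_\infty(\lambda)$.

Next let $Q'=\eta^{-1}\partial_{z_2}Q_z$, that is,
$$
Q'\psi(y)=\mathbb E_y\big[(q(y)+\rho\chi(y,\xi_1))\,e^{z_1S_1+z_2V_1}\psi(\theta_1)\big].
$$
Then $\|Q'\|\le C$. Differentiating $Q_z^m$ and using Lemma 8, we get
$$
v(\lambda)=\frac1m\sum_{k<m}\frac{\pi_\eta(Q_z^kQ'Q_z^{m-1-k}\mathbf 1)}{\pi_\eta(Q_z^m\mathbf 1)}=\frac{e^{-\eta\Lambda(z)}}{\Theta(z)}\,\pi_\eta(\Pi_zQ'\Pi_z\mathbf 1)+O(1/T).
$$
The functions $\Pi_z\mathbf 1$ are bounded in norm and converge locally uniformly to $u\,\pi^\lambda(1/u)$. Since $\mathbb E\chi(y,\xi_1)=0$, it follows that $Q'\Pi_z\mathbf 1\to q\,u\,\pi^\lambda(1/u)$ pointwise. Two applications of (3.6) give
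$$
\pi_\eta(\Pi_zQ'\Pi_z\mathbf 1)\to\pi(u)\,\pi^\lambda(q)\,\pi^\lambda(1/u).
$$
Hence $v(\lambda)\to\pi^\lambda(q)=v_\infty(\lambda)$. Proposition 5 and (4.1) complete the proof. ∎

### Proof of Corollary 3

Replacing $h$ by $-h$ replaces $W_\eta$ by $-W_\eta$ and $\Psi(a)$ by $\Psi(-a)$. The limit of the Kolmogorov distance follows from Theorem 2 applied to both tails, with monotonicity for $|x|\ge c\eta^{-1/2}$. The lower bound follows from Theorem 2, the continuity of $\beta$, and $\Phi'(x)/\bar\Phi(x)\asymp1+x$.

In the example, $\mathcal A=\partial^2-y\partial$ and $\pi=\mathcal N(0,1)$. Up to an additive constant, $\varphi(y)=e^{-y^2/2}$. Thus $q(y)=2y^2e^{-y^2}$, and $\pi^\lambda$ is proportional to $e^{-2\lambda\varphi}\pi$. We use
$$
\pi(e^{-ky^2/2})=(1+k)^{-1/2},\qquad \pi(y^2e^{-ky^2/2})=(1+k)^{-3/2}.
$$
These give
$$
v_\infty(0)=2\cdot3^{-3/2},\qquad v_\infty'(0)=-2\operatorname{Cov}_\pi(\varphi,q)=\sqrt2\,v_\infty(0)-\tfrac12 .
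$$
The derivatives at $0$ of the two logarithms in (1.3) cancel. Therefore
$$
G_\infty'(0)=\tfrac12\,\pi(y\varphi'-2\varphi'')=\frac{\sqrt2}8 .
$$
For both values of $\rho$, we obtain
$$
\sqrt{v_\infty(0)}\,\beta(0)=G_\infty'(0)-\frac{v_\infty'(0)}{2v_\infty(0)}=\frac38\big(\sqrt3-\sqrt2\big)\ne0.\qquad∎
$$
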